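\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Degrees in weighted sum formulas]{The degree conjecture for weighted sum formulas of multiple zeta values with even arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of L. Guo, P. Lei and J. Zhao on weighted sums of multiple zeta values with even arguments in every depth, including the degree bound left open by Z. Li and C. Qin. We give a closed formula for the coefficient polynomials, and determine the largest possible degree of each of them for a given depth and a given degree of the weight. We also show that such a sum formula forces the weight to be symmetric in depth at most three, but not in any depth at least five.
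\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $k_1,\ldots,k_n$ be positive integers with $k_1\geqslant 2$. The multiple zeta value of depth $n$ with these arguments is the real number
$$\zeta(k_1,\ldots,k_n)=\sum_{m_1>\cdots>m_n\geqslant 1}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.$$
Given a polynomial $F\in\Q[x_1,\ldots,x_n]$, which we call the weight, we study the sums
$$S_F(k)=\sum_{\substack{k_1+\cdots+k_n=k\\ k_j\geqslant 1}}F(k_1,\ldots,k_n)\zeta(2k_1,\ldots,2k_n).$$

The first results concern $F=1$. The evaluation $S_1(k)=\frac34\zeta(2k)$ in depth two is found in the work of H. Gangl, M. Kaneko and D. Zagier \cite{GKZ}. Depths three and four were treated by Z. Shen and T. Cai \cite{SC}, and arbitrary depth by M. E. Hoffman \cite{Hoffman} and M. Gen\v{c}ev \cite{Gencev}. L. Guo, P. Lei and J. Zhao \cite{GLZ} evaluated $S_F(k)$ for symmetric $F$ in depths two and three, and predicted what happens in general. In the statement, $[x]$ is the integer part of $x$ and $\zeta(0)=-\frac12$.

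\begin{conj}[{\cite[Conjecture 4.7]{GLZ}}]\label{Conj}
Let $F\in\Q[x_1,\ldots,x_n]$ be symmetric, with $\deg F=r$ and $\deg_{x_1}F=d$, and put $T=\max\{[(r+n-2)/2],[(n-1)/2]\}$. There are polynomials $c_{F,l}(x)\in\Q[x]$ of degree at most $d$ such that
\begin{equation}\label{Eq:Conj}
S_F(k)=\sum_{l=0}^{T}c_{F,l}(k)\zeta(2l)\zeta(2k-2l)\qquad(k\geqslant n).
\end{equation}
\end{conj}

The original conjecture has another part, about the products $\zeta(2k_1)\cdots\zeta(2k_n)$. Z. Li and C. Qin \cite{LQ} corrected and proved that part. They also proved \eqref{Eq:Conj}, but with the bound
$$\deg c_{F,l}\leqslant r+n-2l-1$$
in place of $d$ \cite[Theorem 4.3]{LQ}, and they left the conjectured bound open. The two bounds can be far apart: for $F=x_1\cdots x_n$ and $l=0$ they are $2n-1$ and $1$. Later Z. Li and C. Xu \cite{LX} obtained an analogue for multiple $t$-values, again with the bound $r+n-2l-1$. We know of no better bound valid in all depths.

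In this paper we prove Conjecture \ref{Conj} in full. Theorem \ref{Thm:Main} gives
\begin{equation}\label{Eq:Bound}
\deg c_{F,l}\leqslant\min\{d,\;r+n-2l-1\},
\end{equation}
together with a closed formula for $c_{F,l}$, which for $F=1$ is Hoffman's formula. We then ask whether anything more is true. Let $n\geqslant2$. We show that the largest value of $\deg c_{F,l}$ over symmetric $F$ of degree $r$ is exactly $\min\{r,r+n-2l-1\}$, for every $0\leqslant l\leqslant T$. If $d$ is prescribed too, then \eqref{Eq:Bound} is attained whenever the minimum equals $d$, and for all $l\leqslant T$ if $r\leqslant n(d-2)+1$. Finally, we show that the symmetry of $F$ is necessary for a formula like \eqref{Eq:Conj} if $n\leqslant3$, and is not necessary if $n\geqslant5$.

The method is to examine the poles of the generating function of $S_F(k)$. They lie at the squares $m^2$, and have order at most $d+1$ because the indices $m_1,\ldots,m_n$ are distinct. This is hard to see once the multiple zeta values have been expanded into products of zeta values, as in \cite{LQ}. Our use of symmetric functions and of the product formula for the sine follows \cite{Hoffman}.

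Section \ref{Sec:Poles} describes the poles for an arbitrary weight. In Section \ref{Sec:Sym} we prove Conjecture \ref{Conj} and the closed formula. The sharpness of \eqref{Eq:Bound} is the subject of Section \ref{Sec:Sharp}, and non-symmetric weights are considered in Section \ref{Sec:NonSym}.

\section{Poles of the generating function of weighted sums}\label{Sec:Poles}

In this section $F\in\Q[x_1,\ldots,x_n]$ is arbitrary. Set
$$G_F(z)=\sum_{k\geqslant n}S_F(k)z^k,\qquad R_F(y_1,\ldots,y_n)=\sum_{k_1,\ldots,k_n\geqslant1}F(k_1,\ldots,k_n)y_1^{k_1}\cdots y_n^{k_n}.$$
As $\mathbf a=(a_1,\ldots,a_n)$ runs over the sequences of positive integers, the polynomials
$$Q_{\mathbf a}=\prod_{i=1}^n\binom{x_i-1}{a_i-1}$$
form a basis of $\Q[x_1,\ldots,x_n]$, and $R_{Q_{\mathbf a}}=\prod_i(y_i/(1-y_i))^{a_i}$. We therefore regard $R_F$ as a rational function. With $u_i=z/(i^2-z)$, we have
\begin{equation}\label{Eq:G}
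\begin{aligned}
G_F(z)&=\sum_{m_1>\cdots>m_n\geqslant1}R_F\left(\frac{z}{m_1^2},\ldots,\frac{z}{m_n^2}\right),\\
G_{Q_{\mathbf a}}(z)&=\sum_{m_1>\cdots>m_n\geqslant1}u_{m_1}^{a_1}\cdots u_{m_n}^{a_n}
\end{aligned}
\end{equation}
for $|z|<1$. These series converge absolutely and uniformly on compact subsets of $\mathbb C\setminus\{1,4,9,\ldots\}$, and continue $G_F$ to a meromorphic function on $\mathbb C$.

For a meromorphic function $\Phi$ and a positive integer $m$, define
$$P(\Phi;k,m)=-\Res_{s=0}\Phi(m^2e^s)e^{-ks}.$$
This is a polynomial in $k$. Let $D=z\frac{d}{dz}$. Integration by parts gives
\begin{equation}\label{Eq:PD}
P(D\Phi;k,m)=kP(\Phi;k,m).
\end{equation}
We write $P_F(k,m)=P(G_F;k,m)$. For $1\leqslant j\leqslant n$, let $F^{(j)}$ be the result of substituting $x_j=k-\sum_{i\neq j}x_i$ in $F$. We view it as a polynomial in the remaining $n-1$ variables, taken in their original order, with coefficients in $\Q[k]$.

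\begin{lem}\label{Lem:Pole}
For any positive integer $m$, we have
\begin{equation}\label{Eq:P}
P_F(k,m)=\sum_{j=1}^n\ \sum_{\substack{m_1>\cdots>m_n\geqslant1\\ m_j=m}}R_{F^{(j)}}\left(\left(m^2/m_i^2\right)_{i\neq j}\right).
\end{equation}
In particular, $\deg_kP_F(k,m)\leqslant\max_j\deg_{x_j}F$.
\end{lem}

\begin{proof}
We take residues term by term in \eqref{Eq:G}. A term contributes only if $m_j=m$ for some $j$, and this $j$ is unique. To compute its contribution, we may assume by linearity that $F=x_j^pK$ with $K$ independent of $x_j$. Put $\partial=\frac d{ds}$. At $z=m^2e^s$ the term equals
$$g(s)\,\partial^p\left(\frac{e^s}{1-e^s}\right),\qquad g(s)=R_K\left(\left(m^2e^s/m_i^2\right)_{i\neq j}\right).$$
At $s=0$ the function $g$ is holomorphic, and $e^s/(1-e^s)$ has a simple pole with residue $-1$. Integrating by parts $p$ times, we find that the contribution is
$$(-\partial)^p\bigl(g(s)e^{-ks}\bigr)\Big|_{s=0}=\bigl((k-\partial)^pg\bigr)(0).$$
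Applying $\partial$ to $g$ amounts to multiplying $K$ by $\sum_{i\neq j}x_i$. This gives \eqref{Eq:P}. The last assertion holds because $\deg_kF^{(j)}=\deg_{x_j}F$.
\end{proof}

We say that $F$ \emph{has a sum formula} if there are polynomials $\gamma_l(x)\in\R[x]$, all but finitely many of them zero, such that
\begin{equation}\label{Eq:SF}
S_F(k)=\sum_{l\geqslant0}\gamma_l(k)\zeta(2k-2l)
\end{equation}
for all sufficiently large $k$. To handle the right-hand side, we use
$$Z(z)=\sum_{k\geqslant0}\zeta(2k)z^k=-\frac12+\sum_{i\geqslant1}u_i=-\frac{\pi\sqrt z}{2}\cot\pi\sqrt z.$$
The coefficient of $z^k$ in $\gamma_l(D)(z^lZ)$ is $\gamma_l(k)\zeta(2k-2l)$ if $k\geqslant l$, and is zero otherwise.

\begin{thm}\label{Thm:Pole}
Suppose that $F$ has a sum formula \eqref{Eq:SF}. Then
\begin{equation}\label{Eq:Key}
\sum_{l\geqslant0}\gamma_l(k)m^{2l}=P_F(k,m)\qquad(m=1,2,\ldots).
\end{equation}
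Hence the $\gamma_l$ are uniquely determined by $F$, and $\deg\gamma_l\leqslant\max_j\deg_{x_j}F$.
\end{thm}

\begin{proof}
By \eqref{Eq:SF}, the difference $G_F-\sum_l\gamma_l(D)(z^lZ)$ is a polynomial in $z$, so it has no poles. Since $P(z^lZ;k,m)=m^{2l}$, we get \eqref{Eq:Key} from \eqref{Eq:PD}. The left-hand side of \eqref{Eq:Key} is a polynomial in $m$, and is determined by its values at the positive integers. This proves uniqueness. If $e>\max_j\deg_{x_j}F$, then by Lemma \ref{Lem:Pole} the coefficient of $k^e$ on the left-hand side vanishes for every $m\geqslant1$. So it vanishes in each $\gamma_l(k)$.
\end{proof}

\section{Weighted sum formulas with symmetric weights}\label{Sec:Sym}

Let $\Lambda$ be the ring of symmetric functions over $\Q$, and let $e_j$, $p_a$ and $\mon_\lambda$ be the elementary, power sum and monomial symmetric functions. Each of the families $(e_j)_{j\geqslant1}$ and $(p_a)_{a\geqslant1}$ freely generates $\Lambda$. If $\lambda$ is a partition of $w$ with $n$ parts, then $\mon_\lambda$ is a linear combination of products $p_{a_1}\cdots p_{a_i}$ with $i\leqslant n$ and $a_1+\cdots+a_i=w$. For these facts see \cite[Chapter I]{Mac}.

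For a partition $\lambda$, we write $|\lambda|$ for the sum of its parts and $\lambda_1$ for its largest part. Let $M_\lambda$ be the sum of the $Q_{\mathbf a}$ over the distinct rearrangements $\mathbf a$ of $\lambda$. Let $\mathcal V(n,r,d)$ be the space of symmetric $F\in\Q[x_1,\ldots,x_n]$ with $\deg F\leqslant r$ and $\deg_{x_1}F\leqslant d$. It has a basis consisting of the $M_\lambda$ for which $\lambda$ has $n$ parts, $|\lambda|\leqslant r+n$ and $\lambda_1\leqslant d+1$. By \eqref{Eq:G},
\begin{equation}\label{Eq:GM}
G_{M_\lambda}(z)=\mon_\lambda(u),\qquad u=(u_1,u_2,\ldots).
\end{equation}

The next two lemmas recover the formula of Li and Qin for multiple zeta values, with information on leading coefficients that we need in Section \ref{Sec:Sharp}. The idea of trading powers of a generating function for its derivatives is taken from \cite{LQ}. For $k<n$, the sum $S_F(k)$ is empty and equals zero.

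\begin{lem}\label{Lem:Exist}
Let $F\in\Q[x_1,\ldots,x_n]$ be symmetric. There are $c_{F,l}(x)\in\Q[x]$, all but finitely many of them zero, such that for every integer $k>n/2$,
$$S_F(k)=\sum_{l=0}^kc_{F,l}(k)\zeta(2l)\zeta(2k-2l).$$
\end{lem}

\begin{proof}
Differentiation gives $DZ=Z^2+\frac12Z+\frac14\pi^2z$ and $Du_i=u_i+u_i^2$. The first identity shows that the ring $\mathcal R=\Q[\pi^2z,Z]$ is stable under $D$. It also shows that $D^jZ$ is a polynomial in $Z$ over $\Q[\pi^2z]$ with leading term $j!Z^{j+1}$. Hence $1,Z,DZ,D^2Z,\ldots$ span $\mathcal R$ over $\Q[\pi^2z]$. By the second identity,
\begin{equation}\label{Eq:pRec}
p_1(u)=Z+\frac12,\qquad p_{a+1}(u)=\frac1aDp_a(u)-p_a(u).
\end{equation}
So $G_F\in\mathcal R$ by \eqref{Eq:GM}. Now $z^lD^jZ=(D-l)^j(z^lZ)$, and $\zeta(2l)/\pi^{2l}$ is a nonzero rational number. Therefore
$$G_F(z)=q(z)+\sum_{l\geqslant0}\zeta(2l)\,c_{F,l}(D)(z^lZ)$$
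for a polynomial $q$ and finitely many nonzero $c_{F,l}\in\Q[x]$.

It remains to show that $\deg q\leqslant n/2$. Put $z=-y^2$ and let $y\to+\infty$. Since $Z(-y^2)=-\frac{\pi y}2\coth\pi y$, the sum over $l$ is an odd polynomial in $y$ plus $o(1)$. On the other hand, $|u_i|\leqslant1$ and $\sum_i|u_i|\leqslant\pi y/2$, so that $G_F(-y^2)=O(y^n)$. Thus the even polynomial $q(-y^2)$ has degree at most $n$ in $y$.
\end{proof}

By the uniqueness in Theorem \ref{Thm:Pole}, the map $F\mapsto c_{F,l}$ is linear, and
\begin{equation}\label{Eq:Mult}
c_{(x_1+\cdots+x_n)F,\,l}(x)=x\,c_{F,l}(x).
\end{equation}

For a positive integer $a$, a partition $\lambda$ and $\eps\in\mathbb C\setminus\mathbb Z$, set
$$\psi_a(\eps)=\lim_{L\to\infty}\sum_{|i|\leqslant L}\frac1{(i-\eps)^a},\qquad
\Psi_\lambda(\eps)=\lim_{L\to\infty}\mon_\lambda\left(\frac1{i-\eps}:|i|\leqslant L\right).$$
Then $\psi_1(\eps)=-\pi\cot\pi\eps$ and $\psi_a'=a\psi_{a+1}$, and $\Psi_\lambda$ is the image of $\mon_\lambda$ under $p_a\mapsto\psi_a$. It is a symmetrized multitangent function in the sense of \cite{Bouillot}. Let $b_J(\lambda)$ be the coefficient of $\eps^{-J}$ in its Laurent expansion at $0$.

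\begin{lem}\label{Lem:Top}
Let $\lambda$ be a partition of $w$ with $n$ parts, let $l\geqslant0$, and put $J=w-2l$. If $J\leqslant0$, then $c_{M_\lambda,l}=0$. If $J\geqslant1$, then
$$c_{M_\lambda,l}(x)=\frac{(-1)^Jb_J(\lambda)}{4^l\zeta(2l)(J-1)!}\,x^{J-1}+\text{terms of lower degree}.$$
Moreover, $b_1(\lambda)=0$ if $w>n$.
\end{lem}

\begin{proof}
Put $z=(m+\eps)^2$, so that $D=\frac{m+\eps}{2}\frac d{d\eps}$ and $p_1(u)=\frac12+\frac{m+\eps}2\psi_1(\eps)$. Let the integer $m$ tend to infinity. By \eqref{Eq:pRec} and induction on $a$, we have $(2/m)^ap_a(u)\to\psi_a(\eps)$ locally uniformly on $\mathbb C\setminus\mathbb Z$. Hence $(2/m)^wG_{M_\lambda}((m+\eps)^2)\to\Psi_\lambda(\eps)$. The same change of variable gives
$$P_{M_\lambda}(k,m)=-\frac1{2\pi\sqrt{-1}}\oint_{|\eps|=1/2}G_{M_\lambda}\bigl((m+\eps)^2\bigr)\left(1+\frac\eps m\right)^{-2k}\frac{2\,d\eps}{m+\eps}.$$
So for every real $\kappa$,
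\begin{align*}
\lim_{m\to\infty}\left(\frac2m\right)^{w-1}P_{M_\lambda}\left(\frac{\kappa m}2,m\right)&=-\Res_{\eps=0}\Psi_\lambda(\eps)e^{-\kappa\eps}\\
&=\sum_{j\geqslant1}\frac{(-1)^jb_j(\lambda)}{(j-1)!}\kappa^{j-1}.
\end{align*}
By \eqref{Eq:Key}, $P_{M_\lambda}(k,m)$ is the polynomial $\sum_lc_{M_\lambda,l}(k)\zeta(2l)m^{2l}$ in $k$ and $m$. As the limit is finite for every $\kappa$, this polynomial has total degree at most $w-1$, and the limit is the value at $(k,m)=(\kappa,2)$ of its homogeneous part of degree $w-1$. This proves the first two assertions.

If $w>n$, every product $p_{a_1}\cdots p_{a_i}$ occurring in $\mon_\lambda$ has a factor $p_a$ with $a\geqslant2$. As $|\operatorname{Im}\eps|\to\infty$, the function $\psi_1$ stays bounded and the other $\psi_a$ tend to $0$. So $\Psi_\lambda$ tends to $0$. Since it has period $1$, integration around a tall rectangle with vertical sides on $\operatorname{Re}\eps=\pm\frac12$ gives $b_1(\lambda)=0$.
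\end{proof}

To obtain a closed formula, define a $\Q$-algebra homomorphism $\varphi:\Lambda\to\Q[Y]$ by
\begin{equation}\label{Eq:phi}
\varphi(e_j)=\frac1{4^j}\sum_{l=0}^{[j/2]}\binom{2j-2l+1}{j+1}\frac{Y^l}{(2l+1)!}\qquad(j\geqslant1).
\end{equation}

\begin{lem}\label{Lem:phi}
Let $m$ be a positive integer, and put $v_i=m^2/(i^2-m^2)$ for positive integers $i\neq m$. For any $f\in\Lambda$, the number $f(v_i:i\neq m)$ is the value of $\varphi(f)$ at $Y=-4\pi^2m^2$.
\end{lem}

\begin{proof}
Since $\sum|v_i|<\infty$, evaluation at the $v_i$ is a homomorphism, and it suffices to treat $f=e_j$. For small $y$, put $\rho=\sqrt{1-4y}$. The product formula for the sine gives
$$\prod_{i\neq m}\left(1-\frac{m^2\rho^2}{i^2}\right)=(-1)^{m+1}\frac{\sin(\pi m(1-\rho))}{\pi m\rho(1-\rho^2)}.$$
Dividing by the value $(-1)^{m+1}/2$ at $\rho=1$, we get
$$\prod_{i\neq m}(1+4yv_i)=\frac{\sin(\pi m(1-\rho))}{2\pi m\rho y}=\sum_{l\geqslant0}\frac{(-4\pi^2m^2)^ly^{2l}}{(2l+1)!}\cdot\frac1\rho\left(\frac{1-\rho}{2y}\right)^{2l+1}.$$
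Now insert the classical expansion
$$\frac1\rho\left(\frac{1-\rho}{2y}\right)^{\nu}=\sum_{i\geqslant0}\binom{2i+\nu}{i}y^i$$
and compare the coefficients of $y^j$.
\end{proof}

We can now prove Conjecture \ref{Conj}. Below, $B_{2l}$ is a Bernoulli number and $[Y^l]$ extracts the coefficient of $Y^l$.

\begin{thm}\label{Thm:Main}
Let $F\in\Q[x_1,\ldots,x_n]$ be symmetric, with $\deg F=r$ and $\deg_{x_1}F=d$, and put $T=\max\{[(r+n-2)/2],[(n-1)/2]\}$. There are unique polynomials $c_{F,0},\ldots,c_{F,T}\in\Q[x]$ such that for every integer $k>n/2$,
$$\sum_{\substack{k_1+\cdots+k_n=k\\ k_j\geqslant 1}}F(k_1,\ldots,k_n)\zeta(2k_1,\ldots,2k_n)=\sum_{l=0}^{\min\{T,k\}}c_{F,l}(k)\zeta(2l)\zeta(2k-2l).$$
They satisfy
$$\deg c_{F,l}\leqslant\min\{d,\;r+n-2l-1\}.$$
Explicitly, write
$$F(x-x_2-\cdots-x_n,x_2,\ldots,x_n)=\sum_\mu f_\mu(x)M_\mu(x_2,\ldots,x_n),$$
where $\mu$ runs over the partitions with $n-1$ parts. Then
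\begin{equation}\label{Eq:Closed}
c_{F,l}(x)=-\frac{2\,(2l)!}{B_{2l}}\sum_\mu f_\mu(x)\,[Y^l]\varphi(\mon_\mu).
\end{equation}
\end{thm}

\begin{proof}
Take the polynomials of Lemma \ref{Lem:Exist}. By Theorem \ref{Thm:Pole}, they are unique and have degree at most $d$. Expand $F$ in the $M_\lambda$ with $|\lambda|\leqslant r+n$. Lemma \ref{Lem:Top} gives $\deg c_{F,l}\leqslant r+n-2l-1$. It also shows that $c_{M_\lambda,l}\neq0$ requires $2l\leqslant|\lambda|-2$ if $|\lambda|>n$, and $2l\leqslant n-1$ if $|\lambda|=n$. So $c_{F,l}=0$ for $l>T$.

Since $F$ is symmetric, every $F^{(j)}$ equals $\sum_\mu f_\mu(k)M_\mu$. Deleting $m_j$ identifies the terms of \eqref{Eq:P} with the strictly decreasing sequences of $n-1$ positive integers different from $m$. Hence \eqref{Eq:Key} becomes
$$\sum_lc_{F,l}(k)\zeta(2l)m^{2l}=\sum_\mu f_\mu(k)\,\mon_\mu(v_i:i\neq m).$$
Apply Lemma \ref{Lem:phi} and compare the coefficients of $m^{2l}$. Euler's formula, in the form $(-4\pi^2)^l=-2\,(2l)!\,\zeta(2l)/B_{2l}$ for $l\geqslant0$, then yields \eqref{Eq:Closed}.
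\end{proof}

Note that Section \ref{Sec:Poles} remains valid when $m$ and all the $m_i$ are restricted to odd integers and $Z$ is replaced by $\sum_{i\text{ odd}}u_i$. So the coefficients in the formula of Li and Xu for multiple $t$-values \cite[Theorem 1.1]{LX} also have degree at most $d$. There is no such bound for multiple zeta-star values, where the indices may coincide: for $n=4$ and $F=1$, the coefficient of $\zeta(2k)$ is already cubic \cite[Example 4.4]{LQ}.

\begin{exam}
For $F=1$, only $\mon_\mu=e_{n-1}$ occurs in \eqref{Eq:Closed}. We recover Hoffman's formula \cite[Theorem 1]{Hoffman}:
\begin{equation}\label{Eq:Hoffman}
c_{1,l}=-\frac{1}{2^{2n-3}(2l+1)B_{2l}}\binom{2n-2l-1}{n}\qquad(0\leqslant 2l\leqslant n-1).
\end{equation}
For $n=4$ and $F=x_1x_2x_3x_4$, the bound of \cite{LQ} allows degree seven, while $d=1$. Here \eqref{Eq:Closed} gives, for $k\geqslant3$,
$$S_F(k)=\frac{5k}{4096}\zeta(2k)-\frac{2k+3}{1024}\zeta(2)\zeta(2k-2)+\frac{3(2k-7)}{128}\zeta(6)\zeta(2k-6).$$
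\end{exam}

\section{Sharpness of the degree bounds}\label{Sec:Sharp}

Throughout this section $n\geqslant2$. By Lemma \ref{Lem:Top}, we have to find partitions with $b_J(\lambda)\neq0$. Let $\Psi^*_\mu$ be defined as $\Psi_\mu$ was, but with $i=0$ omitted. It is holomorphic for $|\eps|<1$, and
\begin{equation}\label{Eq:Split}
\Psi_\lambda(\eps)=\Psi_\lambda^*(\eps)+\sum_a(-\eps)^{-a}\Psi^*_{\lambda\setminus a}(\eps).
\end{equation}
Here $a$ runs over the distinct parts of $\lambda$, and $\lambda\setminus a$ is obtained by removing one copy of $a$.

\begin{lem}\label{Lem:A}
If $J=\lambda_1$ and $|\lambda|-J$ is even, then $b_J(\lambda)\neq0$.
\end{lem}

\begin{proof}
Put $\mu=\lambda\setminus J$. By \eqref{Eq:Split}, $b_J(\lambda)=(-1)^J\Psi_\mu^*(0)$. Take indeterminates $t_1,t_2,\ldots$ and group $i$ with $-i$. Then $\mon_\mu(1/i:0<|i|\leqslant L)$ is the coefficient of $t_{\mu_1}\cdots t_{\mu_{n-1}}$ in
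$$\prod_{i=1}^L\left(\Bigl(1+\sum_{a\text{ even}}\frac{t_a}{i^a}\Bigr)^2-\Bigl(\sum_{a\text{ odd}}\frac{t_a}{i^a}\Bigr)^2\right).$$
Since $|\mu|$ is even, $\mu$ has an even number $2\nu$ of odd parts. So there are contributions to this coefficient as soon as $L\geqslant n$, and all of them have sign $(-1)^\nu$. The absolute value of the coefficient is therefore positive and nondecreasing for $L\geqslant n$, and the limit $\Psi^*_\mu(0)$ is nonzero.
\end{proof}

The next lemma rests on the positivity of the complete symmetric polynomials of even degree, due to D. B. Hunter \cite{Hunter}. We include its well-known integral proof.

\begin{lem}\label{Lem:B}
Suppose that all $n$ parts of $\lambda$ are even. Then $b_J(\lambda)>0$ for every even $J$ with $2\leqslant J\leqslant\lambda_1$.
\end{lem}

\begin{proof}
By \eqref{Eq:Split}, $b_J(\lambda)=\sum_{a\geqslant J}[\eps^{a-J}]\Psi^*_{\lambda\setminus a}$. This sum is nonempty, and each $a-J$ is even. So it suffices to show that $[\eps^s]\Psi^*_\mu>0$ for even $s\geqslant0$, when $\mu$ is a nonempty partition with even parts.

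Put $N=|\mu|$. The function $\Psi_\mu^*$ is the sum of a series, normally convergent near $0$, whose terms have the form
$$\prod_j(i_j-\eps)^{-\mu_j}=\prod_ji_j^{-\mu_j}\prod_{\nu=1}^N(1-y_\nu\eps)^{-1}.$$
Here $y_1,\ldots,y_N$ are the numbers $1/i_j$, each repeated $\mu_j$ times. The first product on the right is positive. The coefficient of $\eps^s$ in the second is
$$\frac1{s!}\int_{[0,\infty)^N}(y_1\xi_1+\cdots+y_N\xi_N)^se^{-\xi_1-\cdots-\xi_N}\,d\xi_1\cdots d\xi_N,$$
which is positive too.
\end{proof}

The degrees of a nonzero symmetric polynomial always satisfy $d\leqslant r\leqslant nd$.

\begin{thm}\label{Thm:Sharp}
Let $n\geqslant2$ and $0\leqslant d\leqslant r\leqslant nd$. There is a symmetric $F\in\Q[x_1,\ldots,x_n]$ with $\deg F=r$ and $\deg_{x_1}F=d$ such that
\begin{equation}\label{Eq:Equal}
\deg c_{F,l}=\min\{d,\;r+n-2l-1\}
\end{equation}
for all $0\leqslant l\leqslant T$ with $2nl\leqslant(n-1)(r+n)$. Moreover, $F$ can be chosen so that \eqref{Eq:Equal} holds for all $0\leqslant l\leqslant T$ in each of the following cases:
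\begin{itemize}
\item[(i)] $r\leqslant n(d-2)+1$;
\item[(ii)] $d$ is even and $r\leqslant n(d-1)+1$;
\item[(iii)] $d$ is odd and $r+n$ is even.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal V=\mathcal V(n,r,d)$. The conditions $\deg F<r$ and $\deg_{x_1}F<d$ define proper subspaces of $\mathcal V$. By Theorem \ref{Thm:Main}, the elements of $\mathcal V$ for which \eqref{Eq:Equal} fails at a given $l$ form a subspace too. A $\Q$-vector space is not a finite union of proper subspaces. So it is enough to find, for each $l$ in question separately, some $F\in\mathcal V$ with $\deg c_{F,l}=J-1$, where
$$J=\min\{d+1,\;r+n-2l\}\geqslant1.$$

Suppose first that $2l\leqslant n-1$. Then $J=d+1$, and $F=(x_1+\cdots+x_n)^d$ works by \eqref{Eq:Mult} and \eqref{Eq:Hoffman}.

Suppose next that $n\leqslant2l\leqslant(n-1)J$. Choose a partition $\mu$ of $2l$ into $n-1$ parts, each at most $J$, and put $\lambda=(J,\mu)$. Then $M_\lambda\in\mathcal V$, and $F=M_\lambda$ works by Lemmas \ref{Lem:Top} and \ref{Lem:A}.

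Finally, suppose that $2l\geqslant n$ and $2l>(n-1)J$. Put $w=r+n$. Then
$$nJ<2l+J\leqslant w\leqslant n(d+1).$$
Hence $J\leqslant d$, so $J=w-2l$, and $w>nJ$ means that $2nl>(n-1)w$. This case is thus needed only for the second assertion, and we may assume (i), (ii) or (iii). Also $J\geqslant2$, because $l\leqslant T$ and $2l\geqslant n$.

Let $\eta\in\{0,1\}$ have the parity of $w$, and let $b$ be the largest even integer not exceeding $d+1-\eta$. Each of (i), (ii) and (iii) implies $w-\eta\leqslant nb$. Since $w-\eta\geqslant nJ\geqslant2n$, there is a partition $\lambda$ of $w-\eta$ into $n$ even parts, each at most $b$, and it has $\lambda_1\geqslant J$. The integer $|\lambda|-2l=J-\eta$ is even and at least $2$. By Lemmas \ref{Lem:Top} and \ref{Lem:B}, $\deg c_{M_\lambda,l}=J-\eta-1$. Therefore $F=(x_1+\cdots+x_n)^\eta M_\lambda\in\mathcal V$ works by \eqref{Eq:Mult}.
\end{proof}

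\begin{cor}\label{Cor:Sharp}
Let $n\geqslant2$, $r\geqslant0$ and $0\leqslant l\leqslant T$.
\begin{itemize}
\item[(1)] The maximum of $\deg c_{F,l}$ over the symmetric $F$ of degree $r$ is
$$\min\{r,\;r+n-2l-1\}.$$
In particular, $T$ cannot be lowered.
\item[(2)] Let $d\leqslant r\leqslant nd$. There is a symmetric $F$ of degree $r$ with $\deg c_{F,l}=\deg_{x_1}F=d$ if and only if $2l\leqslant r+n-d-1$.
\end{itemize}
\end{cor}

\begin{proof}
The upper bound in (1) and the necessity in (2) come from Theorem \ref{Thm:Main}. To attain the bound in (1), use Theorem \ref{Thm:Sharp} with $d=r$. If $r\geqslant3$, then (i) holds. If $r\leqslant2$, then either $2l\leqslant n-1$, or $r=2$ and $2l=n$; in both cases $2nl\leqslant(n-1)(r+n)$. The same inequality holds in (2), because there $r+n-2l\geqslant d+1\geqslant(r+n)/n$.
\end{proof}

Note that the cases not covered by Theorem \ref{Thm:Sharp} all have $r\geqslant n(d-2)+2$ and $2nl>(n-1)(r+n)$. We have not decided whether \eqref{Eq:Equal} can always be attained there.

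\section{Weighted sum formulas with non-symmetric weights}\label{Sec:NonSym}

By Theorem \ref{Thm:Pole}, $F$ can have a sum formula only if $P_F(k,m)$ is a polynomial in $m$. For $n\leqslant3$, we test this by expressing $P_F$ through harmonic sums.

We identify two real sequences indexed by $m$ if they agree for large $m$. Such sequences form a vector space over $\R(m)$. All summation indices below are positive integers. For $a,b\geqslant1$, set
\begin{align*}
H_a&=\sum_{i\leqslant2m}\frac1{i^a},&H_{a,b}&=\sum_{s\leqslant2m}\ \sum_{i<s}\frac1{s^ai^b},\\
\widetilde H_a&=\sum_{i\leqslant m}\frac1{i^a},&\widetilde H_{a,b}&=\sum_{s\leqslant2m}\ \sum_{i<s/2}\frac1{s^ai^b}.
\end{align*}
Let $\mathcal H$ be the $\R(m)$-span of $1$ and all $H_a,\widetilde H_a$. Independence results of the following kind are known in much greater generality (see \cite{AS}); we prove the case we need.

\begin{lem}\label{Lem:Indep}
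The sequences $1,H_a,\widetilde H_a,H_{a,b},\widetilde H_{a,b}$ $(a,b\geqslant1)$ are linearly independent over $\R(m)$.
\end{lem}

\begin{proof}
Let $\Delta X(m)=X(m)-X(m-1)$ and $\omega_a=(2m)^{-a}+(2m-1)^{-a}$. Then $\Delta H_a=\omega_a$, $\Delta\widetilde H_a=m^{-a}$, and
$$\Delta H_{a,b}\in\omega_aH_b+\R(m),\qquad\Delta\widetilde H_{a,b}\in\omega_a\widetilde H_b+\R(m).$$
In the partial fraction expansion of an element of $\Delta\R(m)$, the coefficients of $(m-c)^{-a}$ add up to zero when $c$ runs over a class modulo $\mathbb Z$. Using the classes of $\frac12$ and $0$, we see that
\begin{itemize}
\item[$(*)$] no nontrivial $\R$-linear combination of the $\omega_a$ and $m^{-a}$ lies in $\Delta\R(m)$.
\end{itemize}

Suppose that a nontrivial $\R(m)$-linear combination of the $H_a,\widetilde H_a$ lies in $\R(m)$. Take one with the fewest terms, and scale one coefficient to $1$. Applying $\Delta$ gives a shorter such relation, in which each coefficient $\rho$ is replaced by $\Delta\rho$. So all coefficients are constant, and then applying $\Delta$ contradicts $(*)$.

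In the same way, if a nontrivial combination of the $H_{a,b},\widetilde H_{a,b}$ lies in $\mathcal H$, then so does one with constant coefficients $\alpha_{a,b},\widetilde\alpha_{a,b}$. Apply $\Delta$ and compare the coefficients of $H_b$ and $\widetilde H_b$. We find that $\sum_a\alpha_{a,b}\omega_a$ and $\sum_a\widetilde\alpha_{a,b}\omega_a$ lie in $\Delta\R(m)$ for every $b$. This again contradicts $(*)$.
\end{proof}

Up to sign, $H_a$, $H_{a,b}$ and $\widetilde H_{a,b}$ are the Taylor coefficients at the origin of
\begin{gather*}
h(x)=\sum_{i\leqslant2m}\frac1{i+x},\qquad h(x,y)=\sum_{s\leqslant2m}\ \sum_{i<s}\frac1{(s+x)(i+y)},\\
\widetilde h(x,y)=\sum_{s\leqslant2m}\ \sum_{i<s/2}\frac1{(s+x)(i+y)}.
\end{gather*}
For $i\neq m$, put $g_i(x)=\frac1{i-m-x}-\frac1{i+m+x}$, and define
\begin{align*}
U(x)&=\sum_{i>m}g_i(x),&U(x,y)&=\sum_{i>j>m}g_i(x)g_j(y),\\
V(x)&=\sum_{i<m}g_i(x),&V(x,y)&=\sum_{m>i>j}g_i(x)g_j(y).
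\end{align*}
Congruences between these power series are meant coefficientwise.

\begin{lem}\label{Lem:UV}
We have $U(x)\equiv h(x)\equiv-V(x)$ modulo $\R(m)$. Modulo $\mathcal H$, we have
\begin{align*}
U(x)V(y)&\equiv-h(x,y)-h(y,x),\\
V(x,y)&\equiv h(x,y)-h(x+y,x)+h(x+y,y)\\
&\qquad+2\widetilde h(x+y,x)-2\widetilde h(x+y,y),\\
U(x,y)&\equiv h(y,x)+h(x+y,x)-h(x+y,y).
\end{align*}
\end{lem}

\begin{proof}
For $N\geqslant0$, put
$$W_N(x,y)=\sum_{i\geqslant1}\left(\frac1{i-y}-\frac1{i+N+x}\right)=W_0(x,y)+\sum_{i\leqslant N}\frac1{i+x}.$$
Then $U(x)=W_{2m}(x,x)$ and $V(x)=-h(x)+\frac1{m+x}+\frac1{2m+x}$. This proves the first assertion. Multiplying out $h(x)h(y)$ gives the congruence for $U(x)V(y)$.

Next, $V(x,y)$ is the sum of $1/((i+x)(j+y))$ over the $i,j<2m$ with $|i-m|>|j-m|>0$. Off the lines $j=m$ and $i+j=2m$, the indicator function of this condition is $\mathbf 1_{i>j}-\sgn(i-j)\mathbf 1_{i+j<2m}$. The terms with $j=m$, those with $i=2m$, and those on either half of the line $i+j=2m$ contribute elements of $\mathcal H$. By partial fractions we obtain
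$$V(x,y)\equiv h(x,y)-\sum_{s\leqslant2m}\frac1{s+x+y}\sum_{i<s}\sgn(2i-s)\left(\frac1{i+x}-\frac1{i+y}\right).$$
Now $\sgn(2i-s)=1-2\cdot\mathbf 1_{i<s/2}-\mathbf 1_{i=s/2}$, and the last term contributes elements of $\mathcal H$. The congruence for $V(x,y)$ follows.

Finally, $U(x,y)=U_{2m}$, where
$$U_N=\sum_{i>j}\left(\frac1{i-x}-\frac1{i+N+x}\right)\left(\frac1{j-y}-\frac1{j+N+y}\right).$$
Truncate at $i\leqslant L$ and multiply out. Three of the four resulting sums depend on $N$. By shifting indices, we find their increments from $N-1$ to $N$, up to terms which tend to $0$ as $L\to\infty$:
\begin{align*}
\sum\frac1{(i+N+x)(j+N+y)}:&\quad-\frac1{N+y}\sum_{i\leqslant L}\frac1{i+N+x},\\
\sum\frac1{(i+N+x)(j-y)}:&\quad-\sum_{j\geqslant1}\frac1{(j+N+x)(j-y)},\\
\sum\frac1{(i-x)(j+N+y)}:&\quad\sum_{i\geqslant1}\frac1{(i-x)(i+N-1+y)}-\frac1{N+y}\sum_{i\leqslant L}\frac1{i-x}.
\end{align*}
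Hence for $N\geqslant2$,
$$U_N-U_{N-1}=\frac{W_N(x,x)}{N+y}+\frac{W_N(x,y)}{N+x+y}-\frac{W_{N-1}(y,x)}{N-1+x+y}.$$
Summing over $2\leqslant N\leqslant2m$ gives the last congruence.
\end{proof}

These congruences will lead to the following functional equation.

\begin{lem}\label{Lem:FE}
Let $E(x_1,x_2,x_3)$ be a homogeneous polynomial which is symmetric in $x_2,x_3$, and put $A(x_1,x_2,x_3)=E(x_1,x_2,x_3)-E(x_2,x_1,x_3)$. If
\begin{equation}\label{Eq:FE}
A(x_1,x_2,x_3)+A(x_2+x_3,x_2,x_1-x_2)=0,
\end{equation}
then $E$ is symmetric.
\end{lem}

\begin{proof}
On the plane $x_1+x_2+x_3=3$, write $A=C(x_1-x_2,x_3)$ with a polynomial $C(u,v)$. By homogeneity, it suffices to prove that $C=0$. The definition of $A$ and \eqref{Eq:FE} give
$$C(-u,v)=-C(u,v)=C(v,u).$$
So $C$ is odd in each variable, and all its homogeneous components have even degree. The symmetry of $E$ in $x_2,x_3$ shows that on the same plane,
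\begin{equation}\label{Eq:Cyc}
C(x_1-x_2,x_3)+C(x_2-x_3,x_1)-C(x_1-x_3,x_2)=0.
\end{equation}

Suppose that $C\neq0$, and let $C_0$ be its top homogeneous component, of degree $\delta$. Let $\Sigma(x_1,x_2,x_3)$ be the left-hand side of \eqref{Eq:Cyc} with $C_0$ in place of $C$. Replace each $x_i$ by $x_i+1$ in \eqref{Eq:Cyc}, and take the parts of degrees $\delta$ and $\delta-1$. Since $C$ has no component of degree $\delta-1$, both $\Sigma$ and $(\partial_{x_1}+\partial_{x_2}+\partial_{x_3})\Sigma$ vanish on the plane $x_1+x_2+x_3=0$. Hence all first derivatives of $\Sigma$ vanish there.

Put $C_1=(\partial_u+\partial_v)C_0$. Evaluating $(\partial_{x_1}+\partial_{x_2})\Sigma$ at $(\sigma-s,s,-\sigma)$, we get
$$C_1(\sigma+s,\sigma-s)=C_1(2\sigma-s,s).$$
For fixed $\sigma$, the polynomial $f(s)=C_1(\sigma+s,\sigma-s)$ thus satisfies $f(\sigma-s)=f(s)$. It is odd, because $C_1(v,u)=-C_1(u,v)$. So $f(s+\sigma)=-f(s)$, which forces $f=0$. Therefore $C_1=0$, and $C_0$ is a polynomial in $u-v$. But $C_0(0,v)=0$, so $C_0=0$, a contradiction.
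\end{proof}

\begin{thm}\label{Thm:NonSym}
\begin{itemize}
\item[(1)] If $n\leqslant3$, then $F\in\Q[x_1,\ldots,x_n]$ has a sum formula if and only if it is symmetric.
\item[(2)] If $n\geqslant5$, there is a non-symmetric $F\in\Q[x_1,\ldots,x_n]$ with $S_F(k)=0$ for all $k$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Symmetric weights have sum formulas by Theorem \ref{Thm:Main}. Conversely, suppose that $n\in\{2,3\}$ and that $F$ has a sum formula. By Theorem \ref{Thm:Pole}, $P_F(k,m)\in\R[m]$ for every real $k$. For the one-variable polynomial $f(\xi)=\binom{2\xi-1}{a-1}$, we have
$$2R_f(y^2)=\left(\frac{y}{1-y}\right)^a+\left(\frac{-y}{1+y}\right)^a,$$
and hence
\begin{equation}\label{Eq:Rg}
2R_f(m^2/i^2)=m^a[x^{a-1}]g_i(x).
\end{equation}

If $n=2$, write $F^{(j)}(\xi)=\sum_af_a^{(j)}(k)\binom{2\xi-1}{a-1}$. By \eqref{Eq:P} and \eqref{Eq:Rg},
$$2P_F=\sum_am^a[x^{a-1}]\bigl(f_a^{(1)}V(x)+f_a^{(2)}U(x)\bigr).$$
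Lemmas \ref{Lem:Indep} and \ref{Lem:UV} give $f_a^{(1)}=f_a^{(2)}$ for all $a$. So $F(k-\xi,\xi)=F(\xi,k-\xi)$, as required.

If $n=3$, write $F^{(j)}(\xi,\eta)=\sum_{a,b}f^{(j)}_{a,b}(k)\binom{2\xi-1}{a-1}\binom{2\eta-1}{b-1}$. In the same way,
\begin{equation}\label{Eq:P3}
4P_F=\sum_{a,b}m^{a+b}[x^{a-1}y^{b-1}]\bigl(f^{(1)}_{a,b}V(x,y)+f^{(2)}_{a,b}U(x)V(y)+f^{(3)}_{a,b}U(x,y)\bigr).
\end{equation}
Let $E$ be the top homogeneous component of $F$, of degree $r$, and let $\alpha,\beta$ be real. By Lemma \ref{Lem:Indep}, there is an $\R(m)$-linear form which kills $\mathcal H$ and which, applied coefficientwise, sends a chosen one of $h(x,y),\widetilde h(x,y)$ to $e^{2(\alpha x+\beta y)/m}$ and the other to $0$. It kills $P_F$. Note that
$$\sum_{a,b}f_{a,b}^{(j)}(k)\,m^{a+b-2}[x^{a-1}y^{b-1}]e^{2(\alpha x+\beta y)/m}=\sum_{a,b}f^{(j)}_{a,b}(k)\frac{(2\alpha)^{a-1}(2\beta)^{b-1}}{(a-1)!\,(b-1)!}$$
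is a polynomial in $k,\alpha,\beta$ whose homogeneous part of degree $r$ is $E^{(j)}(\alpha,\beta)$.

We apply the two forms to \eqref{Eq:P3}, using Lemma \ref{Lem:UV}, divide by $m^2$, and take the parts of degree $r$. The form attached to $\widetilde h$ gives
$$E^{(1)}(\alpha+\beta,\alpha)=E^{(1)}(\alpha,\alpha+\beta),$$
so $E$ is symmetric in $x_2,x_3$. The form attached to $h$ then gives
\begin{align*}
&E^{(1)}(\alpha,\beta)-E^{(2)}(\alpha,\beta)-E^{(2)}(\beta,\alpha)+E^{(3)}(\beta,\alpha)\\
&\qquad+E^{(3)}(\alpha+\beta,\alpha)-E^{(3)}(\alpha,\alpha+\beta)=0.
\end{align*}
The third and fourth terms cancel. What remains is \eqref{Eq:FE} at $(x_1,x_2,x_3)=(k-\alpha-\beta,\alpha,\beta)$. By Lemma \ref{Lem:FE}, $E$ is symmetric. Then $F-E$ has a sum formula and has smaller degree, and we conclude by induction.

(2) Fix $n\geqslant5$ and let $N$ be large. Take a partition $\lambda$ with $n-2$ parts, each at most $N$, and integers $a,b$ with $N<b<a\leqslant2N$. Put
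$$F_{\lambda,a,b}=\sum_{\mathbf c}\pm Q_{\mathbf c},$$
where $\mathbf c$ runs over the distinct rearrangements of $(a,b,\lambda)$, and the sign is $+$ exactly when $a$ precedes $b$. These polynomials are linearly independent, and the symmetrization of each of them is zero. Their number is $\binom{N+n-3}{n-2}\binom N2$, which has order $N^n$.

Multiply out the series \eqref{Eq:G} in the product
\begin{equation}\label{Eq:Prod}
G_{M_\lambda}\cdot\bigl(G_{Q_{(a,b)}}-G_{Q_{(b,a)}}\bigr).
\end{equation}
The terms with $n$ distinct indices add up to $G_{F_{\lambda,a,b}}$. The other terms give an integer combination of functions $G_{Q_{\mathbf c}}$, where $\mathbf c$ has fewer than $n$ entries, each at most $3N$. There are $O(N^{n-1})$ such functions. By Theorem \ref{Thm:Main}, $G_{M_\lambda}$ depends linearly on $O(N)$ polynomials in $\Q[x]$ of degree less than $N$. So the $G_{M_\lambda}$ span a $\Q$-space of dimension $O(N^2)$, and the products \eqref{Eq:Prod} span one of dimension $O(N^4)$.

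Thus the $G_{F_{\lambda,a,b}}$ span a $\Q$-space of dimension $O(N^4+N^{n-1})=o(N^n)$. For large $N$, some nonzero rational combination $F$ of the $F_{\lambda,a,b}$ has $G_F=0$. Its symmetrization is zero, so it is not symmetric.
\end{proof}

We do not know whether a non-symmetric weight can have a sum formula when $n=4$. By Theorem \ref{Thm:Pole}, the coefficients of any such formula would have degree at most $\max_j\deg_{x_j}F$.

\end{document}
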